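\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmH}{Theorem~\ref{thm:herm}}
\newtheorem*{thmS}{Theorem~\ref{thm:sym}}
\newtheorem*{corD}{Corollary~\ref{cor:dpp}}
\newtheorem*{corG}{Corollary~\ref{cor:gr}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Characterizing principal minors via faces of bounded dimension]{Characterizing principal minors of Hermitian and symmetric matrices via faces of bounded dimension}
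\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principal minors of an $n\times n$ matrix label the vertices of the $n$-cube. We prove an excluded-minor theorem for the labelings that come from Hermitian matrices. Apart from labelings supported on two opposite vertices, every minimal obstruction has dimension bounded by an absolute constant. In particular, a probability distribution with full support is a determinantal point process as soon as its conditional distributions on boundedly many sites are. Likewise, a weighting of the bases of a matroid consists of the absolute values of the maximal minors of a complex matrix as soon as this holds for its minors of bounded size. For symmetric matrices over any integral domain, faces of dimension seven suffice, and seven is optimal over $\R$ and $\C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a square matrix with rows and columns indexed by a finite set $E$. For $S\subseteq E$, write $A_S$ for the corresponding principal minor, with $A_\emptyset=1$. We are interested in recognizing the vectors $\ba=(a_S)_{S\subseteq E}$ that are images of Hermitian or symmetric matrices under the {\bf principal minor map} $A\mapsto (A_S)_{S\subseteq E}$.

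For complex symmetric $n\times n$ matrices, Oeding \cite{Oed11} proved the set-theoretic form of a conjecture of Holtz and Sturmfels \cite{HS07}: the image is defined by the orbit of Cayley's hyperdeterminant under $\SL_2^n\rtimes S_n$. Al Ahmadieh and Vinzant extended this to unique factorization domains other than $\F_3$ \cite{AV21}, and found a similar description for Hermitian matrices \cite{AV22}. These descriptions are finite up to a continuous group. A typical equation in them involves all $2^n$ entries of $\ba$.

In this paper we show that, apart from a simple condition on the support, it is enough to look at boundedly many entries at a time. For disjoint $I,J\subseteq E$, we call $(a_{I\cup S})_{S\subseteq J}$ a {\bf face} of $\ba$ of dimension $|J|$. Taking faces is the analogue of taking minors of a matroid, or of conditioning a probability distribution. We call a real vector {\bf determinantal} if it is a limit of real multiples of principal minor vectors of Hermitian matrices. This property passes to faces, so it makes sense to ask for the minimal vectors that lack it.

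There is one obvious family of unbounded dimension. Call a vector of dimension at least three {\bf antipodal} if it has exactly two nonzero entries, and these are indexed by complementary sets. An antipodal vector is not determinantal, although all of its proper faces are. Our main result says that there is no other such family.

\begin{thmH}
There is an absolute constant $N$ with the following property. A vector $\ba\in\R^{2^E}$ is determinantal if and only if it has no antipodal face and all of its faces of dimension at most $N$ are determinantal. If $a_\emptyset=1$, this holds if and only if $\ba$ is the vector of principal minors of a Hermitian matrix.
\end{thmH}

The condition on antipodal faces is automatic if $\ba$ has no zero entry, or more generally if its support is a matroid or a delta-matroid. For symmetric matrices we find the best possible constant.

\begin{thmS}
Let $R$ be an integral domain, let $\F$ be the algebraic closure of its fraction field, and let $\ba\in R^{2^E}$ with $a_\emptyset=1$. Then $\ba$ is the vector of principal minors of a symmetric matrix over $R$ if and only if
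\begin{itemize}
\item[(i)] $a_ia_j-a_{ij}$ is a square in $R$ for all $i\neq j$,
\item[(ii)] $\ba$ has no antipodal face, and
\item[(iii)] for $3\le k\le 7$, every $k$-dimensional face of $\ba$ satisfies the orbit of the hyperdeterminant under $\SL_2(\F)^k\rtimes S_k$.
\end{itemize}
\end{thmS}

A main reason for studying principal minors is their role in determinantal point processes \cite{Lyo03}, whose kernels we always take to be Hermitian. Theorem~\ref{thm:herm} characterizes these processes by their local conditional distributions, much as the Hammersley--Clifford theorem does for Gibbs distributions.

\begin{corD}
Let $\mathcal X$ be a random subset of $E$ whose distribution has no antipodal face, for instance one with full support. Then $\mathcal X$ is a determinantal point process if and only if, for every $J\subseteq E$ with $|J|\le N$, each conditional distribution of $\mathcal X\cap J$ given $\mathcal X\setminus J$ is a determinantal point process.
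\end{corD}

We also obtain a local description of the absolute values of Pl\"ucker coordinates.

\begin{corG}
A positive weighting of the bases of a matroid is proportional to the vector of absolute values of the maximal minors of a complex matrix if and only if the same is true for each of its minors with at most $N$ elements. For real matrices, minors with at most seven elements suffice.
\end{corG}

The weights are essential here, since representability of matroids over $\R$ or $\C$ has infinitely many excluded minors \cite{MNW09}. On the other hand, the special case of constant weights already contains two known theorems. These are the finiteness of the lists of excluded minors for regular matroids, due to Tutte \cite{Tut58}, and for sixth-root-of-unity matroids, due to Geelen, Gerards and Kapoor \cite{GGK00}. Those authors determine the lists exactly, which we do not. Our value of $N$ comes from Ramsey's theorem and is very large.

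Earlier local criteria for principal minors of symmetric matrices assume genericity or restrict the values. Holtz and Sturmfels \cite{HS07} and Leaf \cite{Lea19} give such criteria under nonvanishing hypotheses. Geelen \cite{Gee97} extends Tutte's theorem to symmetric matrices with all principal minors in $\{0,\pm1\}$. For general square matrices no result of this kind can hold, because of a family of examples in \cite{AV22} that become determinantal after specializing any one variable.

The proof of Theorem~\ref{thm:herm} builds on \cite{AV22} and on two recent theorems about matrices with equal principal minors \cite{CGGR25,ACG26}. The difficulty is that faces specialize each variable at only two values, and both may be degenerate. The main new step, Proposition~\ref{prop:generic}, shows that for all but boundedly many variables, one of the two values behaves like a generic one. It plays the role that intertwining of connectivities \cite{CW14} plays in matroid theory.

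Section~\ref{sec:back} fixes notation and states the results that we use. In Section~\ref{sec:glue} we glue sufficiently generic matrices from their small submatrices, and in Section~\ref{sec:generic} we find generic values. Section~\ref{sec:herm} combines the two to prove Theorem~\ref{thm:herm}. Section~\ref{sec:sym} treats symmetric matrices by a separate argument, and Section~\ref{sec:app} contains the applications.

\section{Background and notation}\label{sec:back}

We write $A(i,j)$ for an entry of $A$, $A[I,J]$ for the submatrix with rows $I$ and columns $J$, and $A[I]=A[I,I]$. The sets $I\cup\{w\}$ and $I\setminus\{w\}$ are abbreviated to $I+w$ and $I-w$.

As in \cite{AV21}, we identify $\ba$ with the multiaffine polynomial $f_\ba=\sum_S a_S\prod_{i\notin S}x_i$, on which $\SL_2^E$ acts by M\"obius transformations of the variables. The faces of $\ba$ arise by setting some variables to $0$ or $\infty$, where setting $x_i=\infty$ means taking the coefficient of $x_i$. A \emph{facet} is a face of dimension $|E|-1$. The Rayleigh differences of $f$ are $\Delta_{ij}(f)=\partial_if\,\partial_jf-f\,\partial_i\partial_jf$.

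\begin{thm}[\cite{AV22}]\label{thm:AV}
Let $f$ be a real multiaffine polynomial in the variables $x_i$, $i\in E$.
\begin{itemize}
\item[(a)] $f$ is determinantal if and only if every $\Delta_{ij}(f)$ has the form $g\bar g$ with $g\in\C[x]$. If moreover the coefficient $\lambda$ of $\prod_ix_i$ is nonzero, then $f=\lambda\det(\diag(x)+A)$ with $A$ Hermitian.
\item[(b)] If $|E|\ge4$ and $f$ is not determinantal, then there are a four-element set $Q\subseteq E$ and a nonempty open set of real values for the variables outside $Q$ at which the specialization of $f$ is not determinantal.
\end{itemize}
\end{thm}

Part (a) is Main Result~1 of \cite{AV22}; note that the condition on $\Delta_{ij}$ is closed and invariant under $\SL_2(\R)^E$. Part (b) restates their Main Result~3, by which the image is defined by the orbit of conditions on $(a_S)_{S\subseteq[4]}$. Openness holds because being determinantal is a closed condition.

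It follows from (a) that determinantal polynomials are preserved by $\SL_2(\R)^E$, by specializing a variable in $\R\cup\{\infty\}$, and by multiplying by a linear polynomial in a new variable. An antipodal vector is equivalent to a multiple of $x_1\cdots x_k+c$ with $c\ne0$ and $k\ge3$. Here $\Delta_{12}=-cx_3\cdots x_k$, so it is not determinantal. Finally, if $\xi\in\R^E$ and $f(\xi)\neq0$, then moving $\xi$ to infinity shows that $f$ is determinantal if and only if
\begin{equation}\label{eq:local}
f(\xi+y)=f(\xi)\det({\rm Id}+\diag(y)G)=f(\xi)\sum_{S}G_S\prod_{i\in S}y_i
\end{equation}
for some Hermitian $G$. For $f=\lambda\det(\diag(x)+A)$ one can take $G=(\diag(\xi)+A)^{-1}$.

A matrix is \emph{dense} if its off-diagonal entries are all nonzero. A \emph{cut} of a dense Hermitian matrix $A$ is a partition $(X,Y)$ of its index set with $|X|,|Y|\ge2$ and $\rank A[X,Y]=1$. Given a cut, fix $x\in X$ and $y\in Y$. Then $A[X,Y]=A[X,y]A[x,Y]/A(x,y)$, and Laplace expansion gives
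\begin{equation}\label{eq:cut}
A_{S\cup T}=A_SA_T-\frac{(A_SA_y-A_{S+y})(A_TA_x-A_{T+x})}{A_xA_y-A_{xy}}\qquad(S\subseteq X,\ T\subseteq Y).
\end{equation}
So the principal minors of $A$ are determined by those of $A[X+y]$ and $A[Y+x]$. A \emph{move} on $A$ is a diagonal unitary similarity, complex conjugation, or a replacement
\begin{equation}\label{eq:move}
\begin{pmatrix}A[X]&pq^*\\ qp^*&A[Y]\end{pmatrix}\longmapsto
\begin{pmatrix}A[X]&pq^T\\ \bar qp^*&\overline{A[Y]}\end{pmatrix}
\end{equation}
along a cut. The next theorem extends a result of Loewy \cite{Loe86} on matrices without cuts.

\begin{thm}[{\cite[Theorem 1.1]{CGGR25}}]\label{thm:moves}
Two dense Hermitian matrices have the same principal minors if and only if they are related by a sequence of moves.
\end{thm}

The statement in \cite{CGGR25} is for irreducible matrices, with transposition, diagonal similarity and ``cut-transposes''. For Hermitian matrices a cut-transpose is \eqref{eq:move} up to diagonal similarity, and a diagonal similarity between dense Hermitian matrices can be taken to be unitary.

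\begin{thm}[{\cite[Theorem 1.3]{ACG26}}]\label{thm:four}
Let $A$ be a dense matrix. Suppose that whenever $I,J$ are disjoint two-element sets with $\rank A[I,J]=1$, there is a partition $(I',J')$ of the index set with $I\subseteq I'$, $J\subseteq J'$ and $\rank A[I',J']=1$. If a matrix $B$ has the same principal minors of order at most four as $A$, then it has the same principal minors of all orders.
\end{thm}

\section{Gluing tame matrices}\label{sec:glue}

Call a Hermitian matrix $A$ {\bf tame} if
\[
\det A[I,J]=0\quad\Longrightarrow\quad\det A[I+w,J+w]=0
\]
for all disjoint $I,J$ with $|I|=|J|\in\{1,2\}$ and all $w\notin I\cup J$. This is a condition on the principal submatrices of size at most five.

\begin{lem}\label{lem:tame}
\begin{itemize}
\item[(a)] A tame matrix is a direct sum of dense tame matrices.
\item[(b)] A dense Hermitian matrix $A$ is tame if and only if every pair $(I,J)$ of disjoint sets with $\rank A[I,J]=1$ extends to a partition $(I',J')$ with $\rank A[I',J']=1$.
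\item[(c)] If $A$ is tame, $B$ is Hermitian, and their principal minors of order at most four agree, then all their principal minors agree.
\end{itemize}
\end{lem}

\begin{proof}
For $|I|=1$ the condition says that $A(i,j)=0$ implies $A(i,w)A(w,j)=0$, which gives (a).

For (b), suppose that $A$ is tame and $\rank A[I,J]=1$, and let $w\notin I\cup J$. If $A[I+w,J]$ and $A[I,J+w]$ both have rank two, then this remains true after shrinking $I$ and $J$ to suitable two-element subsets. In that case $\det A[I+w,J+w]\ne0$, a contradiction. So the remaining indices can be added one at a time. Conversely, if one of these two matrices has rank one, then $A[I+w,J+w]$ has rank at most two.

In (c), the two matrices have the same zero pattern, and Theorem~\ref{thm:four} applies to each block.
\end{proof}

\begin{lem}\label{lem:lift}
Let $A$ be a dense tame matrix on $V$, let $T\subseteq V$, and let $B$ be a Hermitian matrix with the same principal minors as $A[T]$. Then $B=A'[T]$ for a tame matrix $A'$ with the same principal minors as $A$. In particular, $B$ is tame.
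\end{lem}

\begin{proof}
By Lemma~\ref{lem:tame}(b), every cut of $A[T]$ extends to a cut of $A$, so every move on $A[T]$ is the restriction of a move on $A$. By Theorem~\ref{thm:moves}, it therefore suffices to show that the result $A'$ of the move \eqref{eq:move} is tame.

Tameness is unchanged by congruence with an invertible diagonal matrix, so we may assume that $p$ and $q$ are all-ones vectors. Let $I,J$ be disjoint with $\rank A'[I,J]=1$. We extend $(I,J)$ to a partition.

Suppose first that one of $I,J$ lies within one of $X,Y$. By symmetry, say $J\subseteq X$. Choose $y\in Y$, taking $y\in I$ if $I$ meets $Y$. The matrix $A'[X+y]=A[X+y]$ is tame, so $(I\cap(X+y),J)$ extends to a rank-one partition of $X+y$. Adding the rest of $Y$ to the part containing $y$ only repeats a row or a column, and gives the required partition.

Otherwise, the sets $I_X=I\cap X$, $I_Y=I\cap Y$, $J_X=J\cap X$ and $J_Y=J\cap Y$ are all nonempty. For such sets, $A'[I,J]$ has rank one exactly when there is a scalar $\alpha$ such that all entries of $A[I_X,J_X]$ equal $\alpha$ and all entries of $A[J_Y,I_Y]$ equal $\alpha^{-1}$. This is also the condition for $A[I_X\cup J_Y,\,J_X\cup I_Y]$ to have rank one. Extend the latter pair to a rank-one partition for $A$, and then exchange its two pieces inside $Y$.
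\end{proof}

Given real numbers $b_S$ for the subsets $S\subseteq V$ of size at most four, say that a Hermitian matrix on $T\subseteq V$ \emph{fits} if its principal minors of order at most four are the given ones.

\begin{prop}\label{prop:glue}
If every subset of $V$ of size at most $13$ carries a tame matrix that fits, then $V$ carries a matrix that fits.
\end{prop}

\begin{proof}
We use induction, and may assume that $|V|\ge14$ and that every proper subset carries a fitting matrix. By tameness on three-element sets, the relation ``$i=j$ or $b_ib_j\neq b_{ij}$'' is an equivalence relation. If it has several classes, then a direct sum of fitting matrices on the classes fits. So assume that all fitting matrices are dense.

Lemmas~\ref{lem:tame}(c) and~\ref{lem:lift}, applied to submatrices of size at most five, show that every fitting matrix is tame. The same lemmas then give two facts. Any two fitting matrices on the same set have the same principal minors. Also, any fitting matrix extends to a fitting matrix on any larger proper subset of $V$.

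\emph{Case 1: some fitting matrix on a proper subset has a cut.} Extending the matrix and the cut, we obtain a fitting matrix $B$ on a set $V-v_0$ with a cut $(X,Y)$. Reserve two elements of $X$ and two of $Y$, and let $x\in X$ and $y\in Y$ be reserved. There are at least nine unreserved $v\in V-v_0$. For each, extend $B[V-v_0-v]$ to a fitting matrix $B^v$ on $V-v$. By Lemma~\ref{lem:tame}(b), adding $v_0$ to one of the sides of $(X-v,Y-v)$ gives a cut of $B^v$. The same side works for five elements $v$, which we call good. Add $v_0$ to that side, so that $(X,Y)$ is now a partition of $V$.

The sets $X+y$ and $Y+x$ are proper. Choose fitting matrices on them that agree on $\{x,y\}$, which is possible after a diagonal unitary similarity. Complete them to a Hermitian matrix $A$ on $V$ by setting $A(i,j)=A(i,y)A(x,j)/A(x,y)$ for $i\in X$ and $j\in Y$. For good $v$, equation \eqref{eq:cut} shows that $A[V-v]$ and $B^v$ have the same principal minors. Every set of size at most four misses a good element, so $A$ fits.

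\emph{Case 2: no such matrix has a cut.} Fix $o\in V$, and normalize fitting matrices on sets containing $o$ so that the off-diagonal entries in row $o$ are positive. By Theorem~\ref{thm:moves}, the normalized fitting matrix on a proper subset containing $o$ is unique up to complex conjugation. If these matrices are all real, put $T_0=\{o\}$. Otherwise some entry $(k,l)$ is not real. In that case put $T_0=\{o,k,l\}$, and require this entry to have positive imaginary part.

Each proper subset containing $T_0$ now has exactly one normalized fitting matrix, so these matrices are compatible under restriction. Define $A(i,j)$ using the set $T_0\cup\{i,j\}$. For $|S|\le4$, the matrix $A[T_0\cup S]$ is then the normalized fitting matrix on that set. So $A$ fits.
\end{proof}

\section{Finding generic values}\label{sec:generic}

Throughout this section, $f$ is a real multiaffine polynomial in the variables $x_i$, $i\in E$, and each $i\in E$ has two distinct \emph{marked values} $c_i,c_i'\in\R$. A \emph{facet} is now a pair $F=(i,c)$, where $c$ is a marked value of $i$. We make two assumptions.
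\begin{itemize}
\item[(H1)] For every facet $F=(i,c)$, we have $f|_{x_i=c}=\lambda_F\det M_F(x)$. Here $\lambda_F\neq0$ and $M_F(x)=\diag(x)+A_F$, where $A_F$ is a fixed Hermitian matrix on $E-i$.
\item[(H2)] However the two marked values of each $i$ are named, $f$ is not of the form $\alpha\prod_i(x_i-c_i)+\beta\prod_i(x_i-c_i')$.
\end{itemize}
Fix $\tau\in\R^E$ whose coordinates are algebraically independent over the field generated by the marked values, the coefficients of $f$ and the entries of all $A_F$.

Let $\mu^F_{I,J}$ be the determinant of $M_F(x)$ with the rows $J$ and the columns $I$ deleted. It is multiaffine and does not involve the variables in $I\cup J$. Wherever $M_F$ is invertible, Jacobi's identity gives
\begin{equation}\label{eq:jacobi}
\mu^F_{I,J}=\pm\det M_F\cdot\det\bigl(M_F^{-1}[I,J]\bigr).
\end{equation}

For $P\subseteq E$, let $\mathcal M_P$ be the set of \emph{nonzero} polynomials obtained as follows. Take a facet $F=(i,c)$ with $i\in P$ and disjoint sets $I,J\subseteq P-i$ of equal size, possibly empty. Then set some, possibly none, of the variables from $P$ in $\mu^F_{I,J}$ to marked values. If $|P|=p$, then $|\mathcal M_P|\le 2p\cdot5^{p-1}$. A marked value $c$ of $w\notin P$ is {\bf $P$-generic} if no member of $\mathcal M_P$ vanishes identically at $x_w=c$.

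\begin{prop}\label{prop:generic}
For every $p\ge3$ there is a constant $C(p)$, depending only on $p$, such that if $|P|=p$, then all but at most $C(p)$ elements of $E\setminus P$ have a $P$-generic marked value.
\end{prop}

We need three lemmas. Call facets $(i,c)$ and $(j,\tilde c)$ \emph{adjacent} if $i\ne j$ and $f|_{x_i=c,\,x_j=\tilde c}\neq0$.

\begin{lem}\label{lem:conn}
If $|P|\ge3$, then the facets $(i,c)$ with $i\in P$ form a connected graph.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of assignments of marked values to all of $P$ under which $f$ remains nonzero. By (H1), every facet occurs in some member of $\Sigma$. The facets occurring in one member are pairwise adjacent. If the graph is disconnected, then two members of $\Sigma$ lie in different components, and so differ in every coordinate. A third member would share a facet with each, so there is none. After renaming marked values, interpolation gives
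\[
f=g\prod_{i\in P}(x_i-c_i)+g'\prod_{i\in P}(x_i-c_i'),
\]
where $g$ and $g'$ are nonzero multiaffine polynomials in the variables outside $P$.

Let $c$ be a marked value of $w\notin P$. If neither $g$ nor $g'$ vanished at $x_w=c$, then the determinantal polynomial $f|_{x_w=c}$ would have a specialization equivalent to an antipodal vector. So one of them vanishes there. Neither can vanish at both marked values of $w$, so they vanish at opposite ones. As this holds for every $w\notin P$, it contradicts (H2).
\end{proof}

Let $B$ be a square matrix on a set $R$, and let $d\in\R^R$. We say that $B$ has \emph{type $(d,r)$} if
\[
B=\diag(d)+Z+L,
\]
where $Z$ is strictly upper triangular for some ordering of $R$ and $\rank L\le r$. Principal submatrices inherit the type, with $d$ restricted. Complex conjugation and diagonal similarity preserve it.

\begin{lem}\label{lem:types}
If a Hermitian matrix on $R$ has types $(d,r)$ and $(d',r)$, and $d_w\ne d'_w$ for all $w\in R$, then $|R|\le4r^2$.
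\end{lem}

\begin{proof}
Otherwise, by the Erd\H{o}s--Szekeres theorem, the two orderings are equal or opposite on some set of size $2r+1$. Since the matrix is Hermitian, taking adjoints reverses the ordering in a decomposition, so we may assume that they are equal. On this set, $\diag(d-d')+Z-Z'=L'-L$. The left side is invertible, while the right side has rank at most $2r$.
\end{proof}

\begin{lem}\label{lem:ramsey}
For every $m$ there is $\rho(m)$ with the following property. If two Hermitian matrices of size at least $\rho(m)$ have the same principal minors, then on some set of $m$ indices they agree up to diagonal unitary similarity and complex conjugation.
\end{lem}

\begin{proof}
The matrices have the same diagonal, and corresponding entries have the same modulus. By Ramsey's theorem, we may pass to a large set on which both are diagonal, hence equal, or both are dense. In the dense case, make the off-diagonal entries in one row positive in both matrices. The $3\times3$ minors using that row show that corresponding entries have the same real part, so they are equal or conjugate. Now apply Ramsey's theorem again.
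\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Put $K=E\setminus P$. For a facet $F=(i,c)$ with $i\in P$, define the Hermitian matrix
\[
B_F=\bigl(M_F(\tau)[K]\bigr)^{-1},
\]
which exists by the choice of $\tau$. We use the following consequence of the Schur complement formula.
\begin{itemize}
\item[($*$)] If an invertible matrix $M$ is obtained from $M_F(\tau)[K]$ by adding at most $p$ rows and columns, then $M^{-1}[K]-B_F$ has rank at most $p$.
\end{itemize}

For each $w\in K$ without a $P$-generic value, there are $\mu,\mu'\in\mathcal M_P$ vanishing at $x_w=c_w$ and $x_w=c_w'$, respectively. Since $|\mathcal M_P|$ is bounded, it suffices to bound the size of the set $R$ of all $w$ for which one fixed pair $\mu,\mu'$ works. Let $\mu$ and $\mu'$ come from the facets $F$ and $F'$, and put $d_w=1/(\tau_w-c_w)$ and $d'_w=1/(\tau_w-c'_w)$.

\emph{Step 1: $B_F[R]$ has type $(d,p)$, and likewise $B_{F'}[R]$ has type $(d',p)$.} The polynomial $\mu$ is the determinant of a submatrix of $M_F$ with some variables from $P$ specialized. Let $M$ be the value of this submatrix at $\tau$. It is invertible, since $\mu(\tau)\neq0$. Put $H=M^{-1}[R]$. As $\mu$ is multiaffine and divisible by $\prod_{w\in R}(x_w-c_w)$, for $y$ supported on $R$ we have
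\[
\det({\rm Id}+\diag(y)H)=\frac{\mu(\tau+y)}{\mu(\tau)}=\prod_{w\in R}(1+d_wy_w).
\]
Thus $H$ has the same principal minors as $\diag(d)$, and so all nonempty principal minors of $H-\diag(d)$ vanish. The directed graph of nonzero entries of this matrix is acyclic, because a shortest cycle would give a nonzero principal minor. So $H$ has type $(d,0)$, and ($*$) proves the claim.

\emph{Step 2: types pass between adjacent facets.} Let $F_1,F_2$ be adjacent facets at elements of $P$. Let $\xi$ be $\tau$ with two coordinates replaced by the marked values of $F_1$ and $F_2$. Then $f(\xi)\ne0$. By \eqref{eq:local}, the Hermitian matrices $G_k=M_{F_k}(\xi)^{-1}[K]$, for $k=1,2$, have the same principal minors. By ($*$), $G_k-B_{F_k}$ has rank at most $p$. So if $B_{F_1}$ has type $(d,r)$ on a set of size $\rho(m)$, then by Lemma~\ref{lem:ramsey}, $B_{F_2}$ has type $(d,r+2p)$ on a subset of size $m$.

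\emph{Step 3.} By Lemma~\ref{lem:conn}, $F$ and $F'$ are joined by a path with fewer than $2p$ edges. Put $r=4p^2$. If $|R|$ exceeds a constant depending only on $p$, then repeating Step 2 along this path gives a subset of $R$ of size $4r^2+1$ on which $B_{F'}$ has type $(d,r)$. By Step 1 it also has type $(d',r)$, contradicting Lemma~\ref{lem:types}.
\end{proof}

\section{Characterizing principal minors of Hermitian matrices}\label{sec:herm}

\begin{thm}\label{thm:herm}
There is an absolute constant $N$ with the following property. A vector $\ba\in\R^{2^E}$ is determinantal if and only if it has no antipodal face and all of its faces of dimension at most $N$ are determinantal. If $a_\emptyset=1$, this holds if and only if $\ba$ is the vector of principal minors of a Hermitian matrix.
\end{thm}

\begin{proof}
Necessity and the last sentence follow from Section~\ref{sec:back}. For sufficiency, let $N=17+14\,C(17)$, and suppose that $\ba$ satisfies the conditions but is not determinantal. Replace $\ba$ by a minimal face that is not determinantal. Then $n=|E|>N$, the vector $\ba$ is not antipodal, and all of its facets are determinantal. No facet is zero, since otherwise $f_\ba$ would be the opposite facet times $1$ or $x_i$.

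Apply a generic element of $\SL_2(\R)^E$ to $f_\ba$, and call the result $f$. The values $0$ and $\infty$ of each variable become two real marked values, and each facet acquires a nonzero top coefficient. So (H1) and (H2) hold. By Theorem~\ref{thm:AV}(b), we can choose $\tau$ as in Section~\ref{sec:generic} and a four-element set $Q$ so that specializing the variables outside $Q$ at $\tau$ gives a polynomial that is not determinantal.

\emph{Step 1: choosing a base point.} Consider the $14$-element sets $U\subseteq E\setminus Q$. By Proposition~\ref{prop:generic}, at most $\binom{n-4}{13}C(17)$ of them contain an element $u$ with no $(Q\cup U-u)$-generic value. As $n>N$, this is less than $\binom{n-4}{14}$. So we can choose $U$ such that, with $V=Q\cup U$, every $u\in U$ has a $(V-u)$-generic marked value $\xi_u$. Put $\xi_i=\tau_i$ for $i\notin U$.

Let $g$ be the specialization of $f$ at $\tau$ in the variables outside $V$. By the choice of $Q$ and $\tau$, it is not determinantal. We derive a contradiction by showing that it is.

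\emph{Step 2: for each facet $F=(u_0,c)$ with $u_0\in U$, the matrix $M_F(\xi)$ is invertible and $G_F=M_F(\xi)^{-1}[V-u_0]$ is tame.} Let $I,J\subseteq V-u_0$ be disjoint sets of equal size with $\mu^F_{I,J}\neq0$. Substitute $x_u=\xi_u$ in this polynomial for the elements $u\in U-u_0$ outside $I\cup J$, one at a time. Just before $x_u$ is substituted, the polynomial belongs to $\mathcal M_{V-u}$, so it remains nonzero. By the choice of $\tau$, it follows that $\mu^F_{I,J}(\xi)\ne0$.

The case $I=J=\emptyset$ gives invertibility. If $\det G_F[I,J]=0$, then \eqref{eq:jacobi} and the previous paragraph show that $\mu^F_{I,J}$ is the zero polynomial. So is its derivative in $x_w$, which equals $\pm\mu^F_{I+w,J+w}$. Hence $\det G_F[I+w,J+w]=0$, as required.

\emph{Step 3: a candidate.} By Step 2, $g(\xi)\neq0$. Write $g(\xi+y)=g(\xi)\sum_{S\subseteq V}b_S\prod_{i\in S}y_i$. For each $u\in U$, the tame matrix $G_{(u,\xi_u)}$ has principal minors $b_S$ for $S\subseteq V-u$. Every subset of $V$ of size at most $13$ misses some $u\in U$. So Proposition~\ref{prop:glue} gives a Hermitian matrix $A$ on $V$ with $A_S=b_S$ for $|S|\le4$. By Lemma~\ref{lem:tame}(c), in fact $A_S=b_S$ whenever $U\not\subseteq S$. Therefore the determinantal polynomial
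\[
h=g(\xi)\det\bigl({\rm Id}+\diag(x-\xi)A\bigr)
\]
has the property that $g-h$ is divisible by $\prod_{u\in U}(x_u-\xi_u)$.

\emph{Step 4: the opposite facet.} Fix $u_0\in U$, and let $c$ be its marked value other than $\xi_{u_0}$. By Step 3, the polynomials $g|_{x_{u_0}=c}$ and $h|_{x_{u_0}=c}$ have the same Taylor coefficients at $\xi$ up to order $12$. By Step 2 they do not vanish at $\xi$. Both have the form \eqref{eq:local}, and for the first the matrix is the tame matrix $G_{(u_0,c)}$. By Lemma~\ref{lem:tame}(c), the two polynomials are equal.

Thus $g-h$ has degree at most one in $x_{u_0}$ and vanishes at two values of this variable. So $g=h$ is determinantal, a contradiction.
\end{proof}

\section{Symmetric matrices and faces of dimension seven}\label{sec:sym}

Let $\F$ be an algebraically closed field. Call $\ba\in\F^{2^E}$ \emph{symmetric} if every $\Delta_{ij}(f_\ba)$ is a square. By \cite[Corollary 6.3]{AV21}, this is equivalent to the vanishing of the orbit of the hyperdeterminant. When $a_\emptyset=1$, it means that $\ba$ is the principal minor vector of a symmetric matrix \cite[Theorem 3.5]{AV21}. The property passes to faces, is invariant under $\SL_2(\F)^E$, and fails for antipodal vectors. Our argument adapts the pivoting method of Gerards \cite{Ger89} and Geelen \cite{Gee97}.

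The \emph{graph} of a symmetric matrix has an edge for each nonzero off-diagonal entry, and \emph{switching} means conjugating by a diagonal $\pm1$ matrix. We recall a standard fact (compare \cite{ES80}). Suppose that two symmetric matrices have the same principal minors of order at most two, so that their entries agree up to sign. Chordless cycles generate the cycle space, so the matrices are related by switching if and only if their entries have the same product along each chordless cycle. On such a cycle, the two principal minors differ by $\pm2$ times the difference of these products. Consequently, symmetric matrices with the same principal minors are related by switching, and
\begin{itemize}
\item[($**$)] if $S$ is a minimal set on which the principal minors of two symmetric matrices differ, and $|S|\ge3$, then $S$ induces a cycle.
\end{itemize}

If $a_X\neq0$, the \emph{pivot} of $\ba$ on $X$ is the vector with entries $(-1)^{|S\cap X|}a_{S\triangle X}/a_X$. Up to scaling it is a translate of $\ba$ under $\SL_2(\F)^E$, and its faces correspond to those of $\ba$. On matrices, with $Y=E\setminus X$, pivoting is given by
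\[
A\longmapsto\begin{pmatrix}-A[X]^{-1}&A[X]^{-1}A[X,Y]\\ A[Y,X]A[X]^{-1}&\ A[Y]-A[Y,X]A[X]^{-1}A[X,Y]\end{pmatrix}.
\]
This operation preserves direct sums and is an involution up to switching. So a set containing $X$ is connected after the pivot if and only if it was connected before. If $pq$ is an edge, then one can pivot on at least one of $\{p\}$, $\{q\}$ and $\{p,q\}$.

\begin{lem}\label{lem:proper}
Suppose that $|E|\ge8$, that $a_\emptyset=1$, and that all facets of $\ba$ are symmetric. Then there is a symmetric matrix $A$ with $A_S=a_S$ for all $S\ne E$.
\end{lem}

\begin{proof}
Each proper subset $T\subset E$ carries a matrix $A^T$ with principal minors $(a_S)_{S\subseteq T}$, unique up to switching. These matrices determine a graph $\Gamma$ on $E$, and a product for each cycle of $\Gamma$ that omits a vertex. We need a choice of signs giving the right product on each such chordless cycle.

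If $\Gamma$ is a cycle, there is nothing to check. If $\Gamma$ is not $2$-connected, use $A^T$ on each block $T$. If $\Gamma$ is complete, fix one row and determine the other entries from the triangles through it. Each remaining triangle is then correct, by considering a four-element set.

In all other cases there are nonadjacent vertices $u,v$ such that $W=E\setminus\{u,v\}$ is connected, as in Lov\'asz's proof of Brooks' theorem \cite{Lov75}. Indeed, if some vertex is adjacent to all others, then any nonadjacent pair works. Otherwise let $z$ have degree at least three. If $\Gamma-z$ is $2$-connected, take $z$ and a non-neighbor. If not, take neighbors of $z$ that lie in two different end blocks of $\Gamma-z$ and are not cut vertices of $\Gamma-z$.

Switch $A^{W+u}$ and $A^{W+v}$ so that they agree on $W$, and combine them into a matrix $A$ with $A(u,v)=0$. Below we pivot $\ba$ and $A$ simultaneously on subsets of $W$, and adjacency refers to the current matrix $A$. Throughout, $W$ stays connected, and $A$ has the correct principal minors on $W+u$ and on $W+v$.

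\emph{Twisted pairs.} For $W'\subsetneq W$, switch $A^{W'+u+v}$ to agree with $A$ on $W'+v$. Its entries $(u,w)$, for $w\in W'$, are then $\varepsilon(w)A(u,w)$, where the sign $\varepsilon$ is constant on each component of $W'$.

A \emph{bridge} is a connected subset of $W$ containing a neighbor of $u$ and a neighbor of $v$. Let $W_1,W_2$ be disjoint bridges with no edge between them. We call the pair \emph{twisted} if, for $W'=W_1\cup W_2$, the signs on $W_1$ and $W_2$ differ. Equivalently, $A$ has the wrong product on one, and hence every, cycle that runs through $u,W_1,v,W_2$ in this order. We have three properties.
\begin{itemize}
\item[(T1)] If $W_k'\subseteq W_k$ are bridges, then $(W_1',W_2')$ is twisted if and only if $(W_1,W_2)$ is.
\item[(T2)] No connected proper subset of $W$ contains a twisted pair.
\item[(T3)] A twisted pair remains twisted after pivoting on a subset of $W_1$ or of $W_2$.
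\end{itemize}
The first two follow from the description by cycles. For (T3), switch at $u$ so that $\varepsilon=1$ on the bridge containing the pivot set. The two matrices then agree in the pivot rows, so their difference is unchanged by the pivot. Both sets remain bridges, with no edge between them.

A chordless cycle that omits a vertex and has the wrong product in the original $A$ contains $u$ and $v$, and so gives a twisted pair. It remains to show that none exists. Suppose otherwise. Over all sequences of pivots, choose a twisted pair with $|W_1|+|W_2|$ as small as possible.

By (T1), each $W_k$ is the interior of a path from $u$ to $v$ with no chord except possibly $uv$. If we can pivot on a vertex or an edge $X\subsetneq W_k$, then $W_k\setminus X$ becomes a smaller bridge. Hence either $|W_k|=1$, or $|W_k|=2$ and both diagonal entries on $W_k$ vanish.

Let $r_1,\dots,r_\ell$ be the interior of a shortest path in $W$ from $W_1$ to $W_2$. By (T2), $W=W_1\cup W_2\cup\{r_1,\dots,r_\ell\}$. Thus $|W_1|+|W_2|+\ell\ge6$, and in particular $\ell\ge2$.

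\emph{Case 1: $|W_1|=|W_2|=1$.} Then $\ell\ge4$, and $(W_1\cup\{r_1,r_2,r_3\},W_2)$ is twisted by (T1). Pivot on a nonempty set $X\subseteq\{r_2,r_3\}$. The row of $W_1$ is unchanged, so $(W_1,W_2)$ is still twisted by (T3) and (T1). But $W\setminus X$ is now connected, contradicting (T2).

\emph{Case 2: one bridge, say $W_2$, equals $\{p,q\}$.} Put $r=r_\ell$. By symmetry we may assume that the path is $u,p,q,v$ and that $r$ is adjacent to $p$. The pair $(W_1,\{p,q,r\})$ is twisted. The vertex $r$ is not adjacent to $v$, since otherwise $\{p,r\}$ would be a bridge while $W-q$ is connected.

If $r$ is adjacent to $q$, then in the same way it is not adjacent to $u$. Pivoting on $\{p,q\}$ makes $r$ adjacent to both $u$ and $v$. Then $(W_1,\{r\})$ is twisted, contradicting minimality.

If $r$ is not adjacent to $q$, pivot on $\{p,r\}$, which is possible because $A(p,p)=0$. By the pivot formula, $r$ is afterwards adjacent to $u$ and $q$, the edge $qv$ survives, and $q$ becomes adjacent to $r_{\ell-1}$. The edges within $W_1\cup\{r_1,\dots,r_{\ell-1}\}$ are unchanged. So $\{r,q\}$ is a bridge and $W-p$ is connected, contradicting (T2).
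\end{proof}

\begin{thm}\label{thm:sym}
Let $R$ be an integral domain, let $\F$ be the algebraic closure of its fraction field, and let $\ba\in R^{2^E}$ with $a_\emptyset=1$. Then $\ba$ is the vector of principal minors of a symmetric matrix over $R$ if and only if
\begin{itemize}
\item[(i)] $a_ia_j-a_{ij}$ is a square in $R$ for all $i\neq j$,
\item[(ii)] $\ba$ has no antipodal face, and
\item[(iii)] for $3\le k\le 7$, every $k$-dimensional face of $\ba$ satisfies the orbit of the hyperdeterminant under $\SL_2(\F)^k\rtimes S_k$.
\end{itemize}
\end{thm}

\begin{proof}
Necessity follows from the facts recalled above. A symmetric matrix over $\F$ with principal minors $\ba$ has entries $a_i$ and $\pm\sqrt{a_ia_j-a_{ij}}$, which lie in $R$ by (i). So it suffices to show that any vector over $\F$ satisfying (ii) and (iii) is symmetric.

Suppose not. Pass to a minimal face that is not symmetric, and pivot so that $a_\emptyset=1$. Then $|E|\ge8$ and all facets are symmetric. Let $A$ be the matrix from Lemma~\ref{lem:proper}, so that $A_E\ne a_E$.

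Let $1\le|X|\le4$ with $A_X\ne0$. Apply Lemma~\ref{lem:proper} to the pivot of $\ba$ on $X$, and undo the pivot. We obtain a symmetric vector that differs from $\ba$ exactly at $E\setminus X$. It is the principal minor vector of a symmetric matrix, and comparing this matrix with $A$ shows, by ($**$), that $E\setminus X$ induces a cycle in the graph of $A$.

Since $\ba$ is not antipodal, $A\neq0$. So there is a set $X$ with $1\le|X|\le2$ and $A_X\ne0$. The face $(a_S)_{S\supseteq X}$ is not antipodal either, so the Schur complement of $A[X]$ is nonzero. This gives a set $X'\supsetneq X$ with $|X'|\le4$ and $A_{X'}\neq0$. Now $E\setminus X$ and its proper subset $E\setminus X'$ both induce cycles, which is impossible.
\end{proof}

\section{Determinantal point processes and connections to the Grassmannian}\label{sec:app}

A random subset $\mathcal X\subseteq E$ is a \emph{determinantal point process} if there is a Hermitian matrix $K$ with ${\rm Prob}(S\subseteq\mathcal X)=K_S$ for all $S$.

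\begin{cor}\label{cor:dpp}
Let $\mathcal X$ be a random subset of $E$ whose distribution has no antipodal face, for instance one with full support. Then $\mathcal X$ is a determinantal point process if and only if, for every $J\subseteq E$ with $|J|\le N$, each conditional distribution of $\mathcal X\cap J$ given $\mathcal X\setminus J$ is a determinantal point process.
\end{cor}

\begin{proof}
Let $f=\sum_S{\rm Prob}(\mathcal X=S)\prod_{i\in S}x_i$. Its Taylor coefficients at $(1,\dots,1)$ are the numbers ${\rm Prob}(S\subseteq\mathcal X)$. So by \eqref{eq:local}, $\mathcal X$ is a determinantal point process if and only if $f$ is determinantal. Up to scaling, the nonzero faces of $f$ are the generating polynomials of the conditional distributions. Now apply Theorem~\ref{thm:herm}.
\end{proof}

Let $\omega$ be a positive weighting of the bases of a matroid of rank $d$ on $E$, extended by zero to all other sets. Its nonzero faces are weightings of minors of the matroid, and we call them the \emph{minors} of $\omega$.

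\begin{cor}\label{cor:gr}
A positive weighting of the bases of a matroid is proportional to the vector of absolute values of the maximal minors of a complex matrix if and only if the same is true for each of its minors with at most $N$ elements. For real matrices, minors with at most seven elements suffice.
\end{cor}

\begin{proof}
By basis exchange, $\omega$ has no antipodal face. A determinantal point process with exactly $d$ points has an orthogonal projection as its kernel. So these processes are exactly the distributions proportional to the squared absolute values of the maximal minors of a complex $d\times|E|$ matrix \cite{Lyo03}. The first statement now follows from Corollary~\ref{cor:dpp}, applied to the distribution proportional to $\omega^2$.

By \cite[Corollary 6.4]{AV21}, the nonnegative vector $\omega^2$ is proportional to a vector of squares of real Pl\"ucker coordinates if and only if it is symmetric over $\C$. By the proof of Theorem~\ref{thm:sym}, this can be checked on faces of dimension at most seven.
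\end{proof}

\begin{example}
Give every basis weight one. A real matrix as in Corollary~\ref{cor:gr} exists exactly when the matroid is regular. The Fano matroid has seven elements and is not regular, while all of its proper minors are \cite{Tut58}. So seven cannot be lowered in Corollary~\ref{cor:gr}. After a pivot, the same example shows that it cannot be lowered in Theorem~\ref{thm:sym} over $\R$ or $\C$.

A complex matrix exists exactly for sixth-root-of-unity matroids \cite{COSW04}. Their excluded minors include the eight-element matroid $P_8$ \cite{GGK00}, so any valid constant in Theorem~\ref{thm:herm} satisfies $N\ge8$.
\end{example}

\begin{question}
Does Theorem~\ref{thm:herm} hold with $N=8$?
\end{question}

\end{document}
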